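# Sharp hitting estimates for arbitrary subsets of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time and place at which the simple random walk on $\{-1,+1\}^N$ first hits a set $A$. Ben Arous and Gayrard showed that they are asymptotically exponential, uniform and independent, pointwise on $A$, when $A$ is sparse and compatible with a partition of the coordinates into $O(N/\log N)$ classes. We determine the error in this approximation for every set and every starting point, with upper and lower bounds that match up to absolute constants whenever the error is small. This gives an explicit necessary and sufficient condition for the approximation to hold. We also prove that, among sets of given size, subcubes are asymptotically the hardest to hit. Consequently, in total variation, no sparseness is needed for sets of size $e^{o(N)}$.

## 1. Introduction

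### 1.1. Motivation

Let $(X_t)_{t\in\mathbb N}$ be the walk on $\mathcal S_N=\{-1,+1\}^N$ that flips one uniformly chosen coordinate at each step. We write $P$ for its transition matrix, $\mu$ for the uniform measure and $\operatorname{Dist}$ for the Hamming distance. For a non-empty set $A\subsetneq\mathcal S_N$, the hitting time and the harmonic measure are
$$\tau=\inf\{t>0: X_t\in A\},\qquad H_A(\sigma,\eta)=\mathbb P_\sigma(X_\tau=\eta),\quad \sigma\notin A,\ \eta\in A .$$
If $A$ is well spread and $\sigma$ is far from it, one expects $X_\tau$ to be uniform and $\tau$ to be an independent exponential variable of mean about $2^N/|A|$. The question, which arose in the dynamics of mean-field spin glasses, is when this holds at each $\eta\in A$ with an error small compared to $1/|A|$.

Matthews [M] treated sets of one or two points. Ben Arous and Gayrard [BG, Theorems 1.4, 1.6, 1.7] gave a sufficient condition for *compatible* sets. Up to a symmetry of the cube, the elements of such a set are constant on the classes of a partition of the coordinates into $d\le\alpha_0N/\log N$ classes. In particular $|A|\le 2^{\alpha_0N/\log N}$. Černý and Gayrard [CG] obtained the exponential law of $\tau$ alone for much larger sets, including percolation clouds of density $o(1/(N\log N))$.

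For general reversible chains, the exponential approximation from stationarity goes back to Aldous [A] and Aldous and Brown [AB]. It was recently refined by Berestycki, Hermon and Teyssier [BHT]. Benjamini and Yadin [BY] bound the harmonic measure from stationarity in terms of the spectral gap, which on the hypercube costs a factor of order $N$.

Here we remove compatibility, replace the error term of [BG] by the optimal one, and prove the converse.

### 1.2. The results

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are absolute, and $N$ exceeds an absolute constant. Unless stated otherwise, $A$ and $\sigma\notin A$ are arbitrary. Let $W$ be a binomial variable with parameters $N$ and $1/2$, and set
$$F(n)=\sum_{j=n}^{N-1}\binom{N-1}{j}^{-1}\mathbb P(W>j),\qquad F(x,y)=F(\operatorname{Dist}(x,y)).$$
The function $F$ decreases to $F(N)=0$, and it is of order $\binom Nn^{-1}$ for $n\le N/3$. Put
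$$\gamma=F(0)=1+\tfrac1N+O(N^{-2}),\quad p=\frac{|A|}{2^N},\quad m=\frac\gamma p,\quad T=\lceil N\log N\rceil,\quad \kappa=pT .$$

**Definition 1.1 (Sparseness).** Let
$$U(x,A)=\sum_{a\in A\setminus x}F(x,a),\qquad \mathcal U(A)=\max_{\eta\in A}U(\eta,A),$$
$$\vartheta=\vartheta(A,\sigma)=\mathcal U(A)+|A|\,F(\operatorname{Dist}(\sigma,A))+\kappa .$$

The error we want to estimate is
$$\Delta=\Delta(A,\sigma)=\max_{\eta\in A}\ \sup_{t\ge0}\ \Big|\,|A|\,\mathbb P_\sigma(\tau\le t,\ X_\tau=\eta)-\big(1-e^{-t/m}\big)\Big| .$$
Our main result is the following.

**Theorem 1.2.** *For every $A$ and every $\sigma\notin A$,*
$$c\,\min\{1,\vartheta(A,\sigma)\}\ \le\ \Delta(A,\sigma)\ \le\ C\,\vartheta(A,\sigma).$$

Appendix A1 shows that $\vartheta$ is at most a constant times the error terms in Theorems 1.4 and 1.7 of [BG]. The lower bound identifies exactly when the conclusions of [BG] hold.

**Corollary 1.3.** *For any sequence $(A,\sigma)=(A_N,\sigma_N)$ the following are equivalent:*

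1. *$\vartheta\to0$;*
2. *$\Delta\to0$;*
3. *$\mathbb E_\sigma\tau\sim2^N/|A|$ and, for every $s\le0$,*
$$\max_{\eta\in A}\Big|\,|A|\,\mathbb E_\sigma\big[e^{s\tau/\mathbb E_\sigma\tau};X_\tau=\eta\big]-\frac1{1-s}\Big|\to0 .$$

*Example 1: Small sets.* Since $F(1)\sim1/N$, we always have $\vartheta\le C|A|/N$, and $\vartheta\ge c|A|/N$ when $\sigma$ is adjacent to $A$. So $\max_{\sigma\notin A}\Delta(A,\sigma)\to0$ if and only if $|A|=o(N)$. The corresponding Corollaries 1.5 and 1.8 of [BG] require $|A|\le\log_2N$.

*Example 2: Separated points.* If the points of $A$ are at mutual distance at least 5, then $\mathcal U(A)+\kappa\le C(\log N)/N$, whatever the size of $A$ (Appendix A2).

**The harmonic measure.** For the hitting point alone there is a bound with explicit constants.

**Theorem 1.4.** *Let $\Delta_\infty=\max_{\eta\in A}\big||A|H_A(\sigma,\eta)-1\big|$. Let $D(\eta)=|A|F(\sigma,\eta)-U(\eta,A)$ and $\omega=\max_AD-\min_AD$. Then*
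$$\frac{\omega}{2(\gamma+\mathcal U(A))}\ \le\ \Delta_\infty\ \le\ \omega\ \le\ \mathcal U(A)+|A|F(\operatorname{Dist}(\sigma,A)).$$

**Hitting times.** Part (ii) of the next theorem involves only the size of $A$.

**Theorem 1.5.** *(i) We have $0\le p\,\mathbb E_\sigma\tau-\gamma+U(\sigma,A)\le\mathcal U(A)$.*

*(ii) With $k=N-\log_2|A|$,*
$$\mathbb E_\mu\tau\le\frac{2^N}{|A|}\,\frac Nk\Big(1+\frac Ck\Big),\qquad \max_x\mathbb E_x\tau\le\mathbb E_\mu\tau+2T+2 .$$
*For a subcube of codimension $k$, $\ \mathbb E_\mu\tau=\frac{2^N}{|A|}\frac Nk\big(1+\frac1k+O(k^{-2})\big)$.*

Part (ii) is a capacitary analogue of the edge-isoperimetric inequality [H]. Applying the logarithmic Sobolev inequality [G] instead would lose a factor $1/\log2$. Samorodnitsky [S] proved that subcubes maximize the mean *exit* time, which is a different extremal problem. We do not decide whether subcubes maximize $\mathbb E_\mu\tau$ exactly.

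**Laplace transforms of hitting times.** Set $L_s(\eta)=|A|\,\mathbb E_\sigma[e^{s\tau/m};X_\tau=\eta]$.

**Theorem 1.6.** *Let $0<\epsilon<1$, $\mathcal U(A)\le\epsilon/2$ and $\kappa\le c$. For all real $s\le0$ and all complex $s$ with $|s|\le1-\epsilon$,*
$$\max_{\eta\in A}\Big|L_s(\eta)-\frac1{1-s}\Big|\le C\epsilon^{-2}\vartheta .$$
*If $\vartheta\le c$, then $\mathbb E_\sigma[\tau\mid X_\tau=\eta]=m(1+O(\vartheta))$ for all $\eta\in A$.*

By Theorem 1.5(i), one may normalize by $\mathbb E_\sigma\tau$ instead of $m$, as in [BG], once $\mathcal U(A\cup\sigma)\le\epsilon/4$.

**Sets that are not sparse.** Let $h_A(\eta)=\mathbb P_\mu(X_\tau=\eta)$ and $m_A=\mathbb E_\mu\tau$.

**Theorem 1.7.** *For every $A$, $\sigma\notin A$ and $\eta\in A$,*
$$\sup_{t\ge0}\Big|\mathbb P_\sigma(\tau\le t,X_\tau=\eta)-h_A(\eta)\big(1-e^{-t/m_A}\big)\Big|\le2F(\operatorname{Dist}(\sigma,A))+CT2^{-N}.\tag{1.1}$$
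*Moreover,*
$$\sum_{\eta\in A}\sup_{t\ge0}\Big|\mathbb P_\sigma(\tau\le t,X_\tau=\eta)-\frac{1-e^{-t/m}}{|A|}\Big|\le2U(\sigma,A)+C\,\frac{\log(2|A|)}N .\tag{1.2}$$

By (2.4) below, $U(\sigma,A)\le1/N$ for all but $CNT|A|$ points $\sigma$. So for *every* set of size $e^{o(N)}$, the right side of (1.2) tends to zero from all but $e^{o(N)}$ starting points. Subcubes of dimension $\lfloor\epsilon N\rfloor$ show that this range of sizes is optimal.

**Percolation clouds.** The last result removes the density restriction of [CG] and locates the threshold for the pointwise approximation.

**Corollary 1.8.** *Let $A$ contain each point independently with probability $\varrho$, where $\varrho\to0$ and $\varrho2^N\to\infty$.*

*(i) With probability tending to one, $\max_x\sup_{t\ge0}|\mathbb P_x(\tau>t)-e^{-pt}|\le C/\log(1/\varrho)$.*

*(ii) For a deterministic $\sigma$, $\Delta(A,\sigma)\to0$ in probability if and only if $\varrho=o(2^{-N/2})$.*

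Section 2 contains the estimates on the free walk. Theorems 1.2 and 1.4 and Corollary 1.3 are proved in Section 3, Theorems 1.5 and 1.7 in Section 4, and Theorem 1.6 in Section 5. The appendices contain the comparison with [BG] and the examples.

## 2. The lumped chain and the Green function: key estimates

The only lumping we use is the distance to a single point, which gives the Ehrenfest chain. We regard $F$ as a matrix and write $2^{-N}$ also for the constant matrix. For a matrix $K$ we set $K(x,B)=\sum_{y\in B}K(x,y)$. Let $\beta=T2^{-N}$, so that $|A|\beta=\kappa$.

**Lemma 2.1.** *(i) $(I-P)F=I-2^{-N}$.*

*(ii) $\gamma=1+1/N+O(N^{-2})$ and $F(1)=\gamma-1+2^{-N}$. Also $F(n)\ge\frac12\binom Nn^{-1}$ for $n<N/2$, and $F(n)\le C\binom Nn^{-1}$ for $n\le N/3$.*

**Proof.** (i) If $\operatorname{Dist}(x,y)=n$, then
$$\binom Nn(I-P)F(x,y)=\binom{N-1}n\big(F(n)-F(n+1)\big)-\binom{N-1}{n-1}\big(F(n-1)-F(n)\big).$$
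The right side equals $\mathbf 1_{n=0}-\mathbb P(W=n)$.

(ii) Pairing $j$ with $N-1-j$ gives $\gamma=\frac12\sum_{j}\binom{N-1}j^{-1}$, hence its expansion. The value of $F(1)$ follows from the definition. For the lower bound, keep only the term $j=n$.

For the upper bound, $\binom{N-1}j^{-1}$ decreases geometrically on $n\le j\le2N/5$, so these terms sum to $O(\binom Nn^{-1})$. Each term with $2N/5<j<N/2$ is at most $\binom{N-1}{\lfloor 2N/5\rfloor}^{-1}$. Each term with $j\ge N/2$ is at most $N2^{-N}$, since then $\mathbb P(W>j)\le(N-j)2^{-N}\binom N{j+1}$. Both bounds are exponentially smaller than $\binom N{\lfloor N/3\rfloor}^{-1}$. ◇

The characters of $\mathcal S_N$ diagonalize $P$, with eigenvalue $1-2j/N$ of multiplicity $\binom Nj$. Separating $j=0$ and $j=N$ gives, for $u\ge T$,
$$P^u(x,y)=2^{-N}\big(1+(-1)^{u+\operatorname{Dist}(x,y)}+\varepsilon_u(x,y)\big),\qquad|\varepsilon_u|\le2\big((1+e^{-2u/N})^N-1\big)\le4Ne^{-2u/N}.\tag{2.1}$$
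In particular $|\varepsilon_u|\le4/N$ and $\sum_{u\ge T}e^{u/T}|\varepsilon_u|\le C$. Define
$$Z_t=\sum_{u=1}^t(P^u-2^{-N})\quad(t\ge1),\qquad Z_t=0\quad(t\le0).$$

**Lemma 2.2.** *For all $x,y$,*
$$\mathbf 1_{x=y}+Z_t(x,y)=F(x,y)+O(\beta)\qquad(t\ge T-1),\tag{2.2}$$
$$|Z_t(x,y)|\le F\big(\max\{1,\operatorname{Dist}(x,y)\}\big)+C\beta\qquad(t\in\mathbb Z),\tag{2.3}$$
$$F(x,\mathcal S_N)\le CT.\tag{2.4}$$

**Proof.** By (2.1), $Z_t-Z_{T-1}=O(2^{-N})$ entrywise for $t\ge T-1$. By Lemma 2.1(i), $I-2^{-N}+Z_t=F-P^{t+1}F$. The Cesàro limit of $P^tF$ is the constant $\bar F=2^{-N}F(x,\mathcal S_N)\geq 0$. Hence
$$I+Z_t=F-\bar F+O(2^{-N})\qquad(t\ge T-1).$$
At $y=-x$ we have $F(x,y)=0$ and $Z_T(x,y)\ge-\beta$, so $\bar F\le C\beta$. This proves (2.2) and (2.4). Finally, (2.3) follows from (2.2) and the bounds $-\beta\le Z_t\le Z_T+\beta$ for $t\le T$. ◇

**Lemma 2.3.** *Let $G_s=(I-e^{s/m}P)^{-1}$. If $\kappa\le1/2$ and $s$ is complex with $0<|s|\le2$, then*
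$$G_s(x,y)=-\frac\gamma{s|A|}+(1+O(\kappa))F(x,y)+O\Big(\frac\kappa{|A|}\Big).$$

**Proof.** Put $z=e^{s/m}$ and note that $|s|T/m\le2\kappa\le1$. By (2.1) and analytic continuation from $|z|<1$,
$$G_s(x,y)=\sum_{u<T}z^uP^u(x,y)+2^{-N}\Big(\frac{z^T}{1-z}\pm\frac{z^T}{1+z}+\sum_{u\ge T}z^u\varepsilon_u(x,y)\Big).$$
In the first sum $z^u=1+O(\kappa)$, and $\sum_{u<T}P^u=F+O(\beta)$ by (2.2). The bracket equals $-m/s+O(T)$, and $m2^{-N}=\gamma/|A|$. ◇

**Lemma 2.4.** *Let $r_N=N/2-N^{2/3}$. If $\operatorname{Dist}(x,y)\ge r_N$ and $1\le u\le T/10$, then $P^u(x,y)\le2^{-N}/10$.*

**Proof.** Let $n=\operatorname{Dist}(x,y)$ and $\rho=e^{-2u/N}\ge N^{-1/4}$. The continuous-time walk has independent coordinates, so
$$2^N\sum_{v\ge0}\frac{e^{-u}u^v}{v!}P^v(x,y)=(1+\rho)^{N-n}(1-\rho)^n\le\exp\big(-r_N\rho^2+2N^{2/3}\rho\big)\le e^{-\sqrt N/4}.$$
The term $v=u$ has weight $e^{-u}u^u/u!\ge1/(e\sqrt T)$, and the claim follows. ◇

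## 3. Estimates on hitting probabilities

### 3.1. Occupation identities

The identities of this subsection are of a classical kind (see [AF, Chapter 2]). Reversal of paths gives
$$\mathbb P_\sigma(\tau=u,X_u=\eta)=\mathbb P_\eta(X_u=\sigma,\tau>u).\tag{3.1}$$
Subtracting the visits made after time $\tau$, we have for every point $x$, set $B$ and integer $t\ge0$,
$$\mathbb E_x\sum_{u=1}^{\tau\wedge t}\mathbf 1_B(X_u)=\mu(B)\,\mathbb E_x(\tau\wedge t)+Z_t(x,B)-\mathbb E_xZ_{t-\tau}(X_\tau,B).$$
The choices $B=\{\sigma\}$ and $B=A$ give
$$\mathbb P_\sigma(\tau\le t,X_\tau=\eta)=2^{-N}\mathbb E_\eta(\tau\wedge t)+Z_t(\eta,\sigma)-\mathbb E_\eta Z_{t-\tau}(X_\tau,\sigma),\tag{3.2}$$
$$\mathbb P_x(\tau\le t)=p\,\mathbb E_x(\tau\wedge t)+Z_t(x,A)-\mathbb E_xZ_{t-\tau}(X_\tau,A).\tag{3.3}$$

By Lemma 2.1(i), $F(X_t,y)+\sum_{u<t}(\mathbf 1_{X_u=y}-2^{-N})$ is a martingale with bounded increments. Optional stopping yields
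$$\mathbb E_x\sum_{u=0}^{\tau-1}\mathbf 1_{X_u=y}=2^{-N}\mathbb E_x\tau+F(x,y)-\mathbb E_xF(X_\tau,y).\tag{3.4}$$
Summing over $y\in A$, we get for $\sigma\notin A$ and $\eta\in A$
$$p\,\mathbb E_\sigma\tau=\gamma+\mathbb E_\sigma U(X_\tau,A)-U(\sigma,A),\qquad p\,\mathbb E_\eta\tau=1+\mathbb E_\eta U(X_\tau,A)-U(\eta,A).\tag{3.5}$$

We will use one elementary recursion three times. If $\lambda\ge1$ and $v_{t+1}=v_t+(g_t+g'_t-v_t)/\lambda$, then solving the recursion gives
$$\big|v_t-(1-1/\lambda)^tv_0\big|\le\sup_u|g_u|+\lambda^{-1}\sum_u|g'_u|.\tag{3.6}$$
Also, for real $t\ge0$ and $0<\lambda'\le\lambda$,
$$\big|(1-1/\lambda)^{\lfloor t\rfloor}-e^{-t/\lambda}\big|\le C/\lambda,\qquad\big|e^{-t/\lambda}-e^{-t/\lambda'}\big|\le1-\lambda'/\lambda.\tag{3.7}$$

### 3.2. The harmonic measure

**Proof of Theorem 1.4.** Take $x=\eta$ and $y=\sigma$ in (3.4). By (3.1), the left side is $H_A(\sigma,\eta)$. Together with (3.5) this gives
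$$|A|H_A(\sigma,\eta)-1=D(\eta)-\mathbb E_\eta D(X_\tau),$$
so $\Delta_\infty\le\omega$. Taking instead $x=\sigma$ and $y=\eta$ gives
$$D(\eta)=\gamma-p\,\mathbb E_\sigma\tau+\sum_{a\in A}\big(|A|H_A(\sigma,a)-1\big)F(a,\eta).$$
The last sum is at most $\Delta_\infty(\gamma+\mathcal U(A))$ in absolute value, which proves the lower bound. Finally, $-\mathcal U(A)\le D\le|A|F(\operatorname{Dist}(\sigma,A))$ on $A$. ◇

### 3.3. Proof of the upper bound of Theorem 1.2

Fix $\eta\in A$ and put $q_t=\mathbb P_\eta(\tau>t)$ and $v_t=1-p\,\mathbb E_\eta(\tau\wedge t)$. Then $v_0=1$ and $v_{t+1}=v_t-\gamma q_t/m$. By (3.2) and (2.3),
$$|A|\,\mathbb P_\sigma(\tau\le t,X_\tau=\eta)=1-v_t+O(\vartheta).\tag{3.8}$$

Let $\xi_t=(1+Z_t(a,a)-\gamma)\mathbf 1_{0\le t<T}$. This does not depend on $a$, and $|\xi_t|\le1$. By (2.2) and (2.3), for all $a\in A$ and $t\in\mathbb Z$,
$$\mathbf 1_{t\ge0}+Z_t(a,A)=\gamma\mathbf 1_{t\ge0}+\xi_t+O(\vartheta).$$
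Inserting this in (3.3), with $x=\eta$, gives
$$v_t-\gamma q_t=\xi_t-\mathbb E_\eta\xi_{t-\tau}+O(\vartheta).$$
So (3.6) applies with $\lambda=m$, $g_t=O(\vartheta)$ and $g'_t=\xi_t-\mathbb E_\eta\xi_{t-\tau}$. Here $\sum_t|g'_t|\le2T$ and $T/m\le\kappa$. With (3.7) we obtain $v_{\lfloor t\rfloor}=e^{-t/m}+O(\vartheta)$ for all real $t\ge0$. Now (3.8) gives $\Delta\le C\vartheta$. ◇

### 3.4. Proof of the lower bound of Theorem 1.2

We first recover the first two terms of $\vartheta$ from two values of the Laplace transform. For $\operatorname{Re}s<0$, the strong Markov property gives
$$|A|\,G_s(\sigma,\eta)=\sum_{a\in A}L_s(a)\,G_s(a,\eta).\tag{3.9}$$
For real $s\le0$, integration by parts gives
$$\big|L_s(a)-(1-s)^{-1}\big|\le\Delta.\tag{3.10}$$
For $j=1,2$ the entries of $G_{-j}$ are non-negative, so
$$\Big|\,|A|\,G_{-j}(\sigma,\eta)-\frac{G_{-j}(\eta,A)}{1+j}\Big|\le\Delta\,G_{-j}(\eta,A).$$

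Assume $\Delta+\kappa\le c_0$, where $c_0\le 1/2$ is a small constant. Put $\alpha=|A|F(\sigma,\eta)$ and $\alpha'=U(\eta,A)$. By Lemma 2.3,
$$|A|G_{-j}(\sigma,\eta)=\frac\gamma j+\alpha+O(\kappa(1+\alpha)),\qquad G_{-j}(\eta,A)=\frac{\gamma(1+j)}j+\alpha'+O(\kappa(1+\alpha')).$$
Therefore
$$|\alpha-\alpha'/2|+|\alpha-\alpha'/3|\le C(\Delta+\kappa)(1+\alpha+\alpha').$$
The left side is at least $c(\alpha+\alpha')$. For $c_0$ small enough, it follows that $\alpha+\alpha'\le C(\Delta+\kappa)$. Since $\eta$ is arbitrary, $\vartheta\le C(\Delta+\kappa)$. Thus
$$\min\{1,\vartheta\}\le C\big(\Delta+\min\{1,\kappa\}\big),\tag{3.11}$$
and this also holds trivially when $\Delta+\kappa>c_0$. It remains to remove $\kappa$ from (3.11).

*Case 1: some $\eta\in A$ has $\operatorname{Dist}(\sigma,\eta)\ge r_N$.* Let $t=\min\{m,T/10\}$. By Lemma 2.4 and $\gamma\le2$,
$$|A|\,\mathbb P_\sigma(\tau\le t,X_\tau=\eta)\le\frac{pt}{10}\le\frac t{5m},\qquad\text{whereas}\qquad1-e^{-t/m}\ge\frac t{2m}.$$
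Hence $\Delta\ge3t/(10m)\ge c\min\{1,\kappa\}$.

*Case 2: all points of $A$ are at distance less than $r_N$ from $\sigma$.* By Hoeffding's inequality, $\mathbb P(W\le r_N)\le e^{-2N^{1/3}}$. Hence $p\le e^{-2N^{1/3}}$, and Lemma 2.1(ii) gives $F(\operatorname{Dist}(\sigma,A))\ge2^{-N-1}e^{2N^{1/3}}$. These two bounds imply
$$\kappa\le2Te^{-2N^{1/3}}\min\{1,\vartheta\}.$$
For large $N$, this term is absorbed by the left side of (3.11). ◇

**Proof of Corollary 1.3.** Statements 1 and 2 are equivalent by Theorem 1.2. They imply 3, by (3.5) and (3.10).

Assume 3, and choose any points $\eta_N\in A_N$. By the continuity theorem for Laplace transforms, the measures $|A|\,\mathbb P_\sigma(\tau/m\in\cdot\,,X_\tau=\eta_N)$ converge weakly to the exponential law of mean one. The limit has no atoms, so the distribution functions converge uniformly. As the $\eta_N$ are arbitrary, $\Delta\to0$. ◇

## 4. Mean times

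Let $\psi(x)=\mathbb E_x\tau$ and $M=\max_x\psi(x)$. Theorem 1.5(i) is immediate from (3.5), which also gives
$$M\le m\,(1+\mathcal U(A)).\tag{4.1}$$
The Markov property gives $\psi\le t+P^t\psi$ for every $t$. By (2.1), all entries of $\frac12(P^T+P^{T+1})$ are at least $2^{-N-1}$. Hence $M\le T+1+\frac12m_A+\frac12M$, that is,
$$0\le M-m_A\le2T+2.\tag{4.2}$$

### 4.1. An isocapacitary inequality

Let $x^i$ be $x$ with coordinate $i$ flipped, and set
$$\mathcal D(f)=\frac12\sum_{i=1}^N\int\big(f(x)-f(x^i)\big)^2\,d\mu(x)=N\langle f,(I-P)f\rangle_\mu .$$
Recall that $p=2^{-k}$, where $k$ need not be an integer.

**Proposition 4.1.** *Let $k\ge48^2$. If $f:\mathcal S_N\to[0,1]$ equals $1$ on $A$ and $\mu(f>0)\le2^{-k/2}$, then $\mathcal D(f)\ge p\,(k-169)$.*

We expose the coordinates one at a time, as in the usual proofs of the edge-isoperimetric and logarithmic Sobolev inequalities. The sharp leading constant comes from giving $f^2$ half weight outside $A$.

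**Proof.** In this proof $E$ denotes expectation under $\mu$. Put
$$w=\tfrac12f^2\mathbf 1_{A^c},\qquad R=\mathbf 1_A+w,$$
so that $f^2=R+w$ and $\mathbf 1_A=R-w$. Let $R_i,w_i$ be the conditional expectations of $R,w$ given the first $i$ coordinates. Then $0\le w_i\le R_i\le1$.

Fix the first $i$ coordinates, where $0\le i<N$. Label the two values of the next coordinate by $\pm$ in such a way that
$$R_{i+1}=R_i(1\pm a_i),\qquad w_{i+1}=w_i(1\pm b_i),\qquad a_i\in[0,1],\ b_i\in[-1,1].$$
We take $a_i=0$ if $R_i=0$, and $b_i=0$ if $w_i=0$. Let $f_\pm$ and $A_\pm$ be the corresponding sections of $f$ and $A$ over the remaining coordinates. With $d_i=\|f_+-f_-\|_2/\sqrt2$ we have $\mathcal D(f)=\sum_iE\,d_i^2$.

*One step.* Since $0\le f_+\le1$,
$$\|f_+\mathbf 1_{A_-^c}\|_2^2\ge\|f_+\|_2^2-\mu(A_-)=2(R_ia_i+w_i),\qquad\|f_-\mathbf 1_{A_-^c}\|_2^2=2w_i(1-b_i).$$
By Cauchy–Schwarz, $\sqrt{R_ia_i+w_i}\ge a_i\sqrt{R_i}+\sqrt{(1-a_i)w_i}$. The triangle inequality on $A_-^c$ therefore gives
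$$d_i\ge a_i\sqrt{R_i}-\delta_i\sqrt{w_i},\qquad\delta_i=\big|\sqrt{1-a_i}-\sqrt{1-b_i}\big| .$$
Using $d_i^2\ge2xd_i-x^2$ with $x=a_i\sqrt{R_i}$, we get
$$\mathcal D(f)\ge\sum_iE[R_ia_i^2]-2\sum_iE\big[\sqrt{R_iw_i}\,a_i\delta_i\big].\tag{4.3}$$

*The error term.* We have
$$\frac12\sum_\pm\sqrt{(1\pm a_i)(1\pm b_i)}=1-\frac14\sum_\pm\big(\sqrt{1\pm a_i}-\sqrt{1\pm b_i}\big)^2\le1-\frac{\delta_i^2}4 .$$
Telescoping $E\sqrt{R_iw_i}$ gives
$$\sum_iE\big[\sqrt{R_iw_i}\,\delta_i^2\big]\le4\sqrt{R_0w_0}.$$

Next let $\Phi_i=w_i^{1/2}R_i^{1/2-1/k}$. By Cauchy–Schwarz and the binomial series,
$$\frac12\sum_\pm(1\pm b_i)^{1/2}(1\pm a_i)^{1/2-1/k}\le\Big(\frac12\sum_\pm(1\pm a_i)^{1-2/k}\Big)^{1/2}\le1-\frac{a_i^2}{4k}.$$
We have $\sqrt{R_iw_i}\le\Phi_i$ because $R_i\le1$, and $\Phi_0\le2\sqrt{R_0w_0}$ because $R_0\ge2^{-k}$. Telescoping $E\Phi_i$ gives
$$\sum_iE\big[\sqrt{R_iw_i}\,a_i^2\big]\le8k\sqrt{R_0w_0}.$$
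By Cauchy–Schwarz and $R_0=p+w_0$, the term subtracted in (4.3) is at most
$$12\sqrt{kR_0w_0}\le12\sqrt k\,\big(\sqrt{pw_0}+w_0\big).$$

*The main term.* For $a\in[0,1]$ we have $\frac12\sum_\pm(1\pm a)\log_2(1\pm a)\le a^2$. Indeed, the left side is a power series in $a^2$ with non-negative coefficients, equal to $0$ at $a=0$ and to $1$ at $a=1$. Telescoping once more,
$$\sum_iE[R_ia_i^2]\ge E[R\log_2R]-R_0\log_2R_0 .$$
Jensen's inequality on the support of $f$ gives
$$E[R\log_2R]=E[w\log_2w]\ge w_0\log_2w_0+kw_0/2 .$$
Using $\log_2(1+x)\le\frac32\sqrt x$, we obtain
$$\sum_iE[R_ia_i^2]\ge pk+\frac{kw_0}2-p\log_2\Big(1+\frac{w_0}p\Big)-w_0\log_2\Big(1+\frac p{w_0}\Big)\ge pk+\frac{kw_0}2-3\sqrt{pw_0}.$$

Since $12\sqrt k\le k/4$, (4.3) now yields
$$\mathcal D(f)\ge pk+\frac{kw_0}4-13\sqrt{kpw_0}\ge p\,(k-169).\qquad◇$$

**Proof of Theorem 1.5(ii).** The bound on $\max_x\mathbb E_x\tau$ is (4.2). Let $\psi_0=\psi\mathbf 1_{A^c}$. Since $\psi=1+P\psi_0$, we have $\mu(\psi_0)=m_A-1$ and $\mathcal D(\psi_0)=N(m_A-1)$. The function $\phi=1-\psi_0/(m_A-1)$ is at most $1$, equals $1$ on $A$, and has mean zero. As the spectral gap is $2/N$,
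$$\frac N{m_A-1}=\mathcal D(\phi)\ge2\mu(\phi^2)\ge2p.\tag{4.4}$$
This proves the bound on $m_A$ for $k<48^2$, if $C$ is large enough.

For $k\ge48^2$ we claim that $\mathcal D(\phi)\ge p(k-171)$. We may assume $\mathcal D(\phi)\le pk$. Let $f=(k\phi-1)_+/(k-1)$. By (4.4),
$$\mu(f>0)\le k^2\mu(\phi^2)\le k^32^{-k}\le2^{-k/2}.$$
Proposition 4.1 gives $\mathcal D(\phi)\ge(1-1/k)^2\mathcal D(f)\ge p(k-171)$, as claimed. Thus $m_A\le1+N/(p(k-171))$, which implies the stated bound.

For a subcube of codimension $k$, only the $k$ constrained coordinates matter, and each step moves one of them with probability $k/N$. So $m_A-1$ is $N/k$ times the same quantity for a single point of $\mathcal S_k$. By (3.5) and (2.4) in dimension $k$, the latter is $2^k(1+1/k+O(k^{-2}))$. ◇

### 4.2. Sets that are not sparse

**Proof of Theorem 1.7.** The first part is a mixing argument in the spirit of [A]. Reversal of paths gives
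$$\mathbb P_\mu(\tau=u,X_u=\eta)=2^{-N}\mathbb P_\eta(\tau\ge u),\qquad\text{hence}\qquad h_A(\eta)=2^{-N}\psi(\eta).\tag{4.5}$$
Put
$$q_t=\mathbb P_\eta(\tau>t),\qquad v_t=\mathbb E_\eta(\tau-t)_+,\qquad r_t=\mathbb E_\eta[M-\psi(X_t);\tau>t]\ge0.$$
The Markov property gives $v_t=Mq_t-r_t$. Therefore $v_{t+1}=v_t-q_t=v_t-(r_t+v_t)/M$.

For $t<T$ we have $r_t\le M$. For $t\ge T$, the bound $P^T\le3\cdot2^{-N}$ gives $r_t\le3(M-m_A)q_{t-T}$. Since $\sum_tq_t\le M$, (4.2) yields $\sum_tr_t\le CTM$. As $v_0=\psi(\eta)\le M$, it follows from (3.6), (3.7) and (4.2) that
$$v_{\lfloor t\rfloor}=\psi(\eta)e^{-t/m_A}+O(T).$$
Now $\mathbb E_\eta(\tau\wedge t)=\psi(\eta)-v_t$. By (3.2) and (2.3), the left side of (1.1) is at most
$$F(\eta,\sigma)+\mathbb E_\eta F(X_\tau,\sigma)+C\beta.\tag{4.6}$$
This proves (1.1).

Let $\ell=\log(2|A|)/N$. If $|A|>2^{N/2}$, then (1.2) is trivial, so assume $|A|\le2^{N/2}$. Then $\kappa\le C\ell$. The stochastic matrix $(\mathbb P_\eta(X_\tau=a))_{\eta,a\in A}$ is symmetric, so the sum of (4.6) over $\eta$ is $2U(\sigma,A)+C\kappa$.

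It remains to replace $h_A$ by $1/|A|$ and $m_A$ by $m$. By (4.5) and Theorem 1.5(ii),
$$1\le|A|\max_\eta h_A(\eta)\le pM\le1+C\ell .$$
Hence
$$\sum_\eta\big|h_A(\eta)-1/|A|\big|=2\sum_\eta\big(h_A(\eta)-1/|A|\big)_+\le C\ell,$$
and $m_A/m=1+O(\ell)$ by (4.2). With (3.7), this proves (1.2). ◇

## 5. Laplace transforms

**Proof of Theorem 1.6.** For real $s\le0$, use (3.10) and Theorem 1.2. Now let $0<|s|\le1-\epsilon$.

We have $\tau^n\le n!\sum_{0\le u_1\le\dots\le u_n}\mathbf 1_{\tau>u_n}$. The Markov property then gives the classical moment bound of Kac and Khas'minskii,
$$\mathbb E_x\tau^n\le n!\,M^n.\tag{5.1}$$
By (4.1), $|s|M/m\le1-\epsilon/2$. So $L_s$ is analytic in a neighborhood of the disc $|s|\le1-\epsilon$, and (3.9) extends to the punctured disc. Put
$$\bar L=\frac1{|A|}\sum_{a\in A}L_s(a)=\mathbb E_\sigma e^{s\tau/m},\qquad K=\frac{\bar L-1}s .$$
By (5.1), $|K|\le3/\epsilon$. Inserting Lemma 2.3 in (3.9), and isolating the term $F(\eta,\eta)L_s(\eta)=\gamma L_s(\eta)$, gives
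$$|L_s(\eta)-K|\le C\vartheta+\big(\mathcal U(A)+C\kappa\big)\max_a|L_s(a)| .$$
If $c$ is small, then $\mathcal U(A)+C\kappa\le\min\{3/4,C\vartheta\}$. This gives first $\max_a|L_s(a)|\le C(1/\epsilon+\vartheta)$, and then
$$L_s(\eta)=K+O(\vartheta/\epsilon).$$
Averaging over $\eta$ gives $1+sK=K+O(\vartheta/\epsilon)$. Since $|1-s|\ge\epsilon$, we get $K=(1-s)^{-1}+O(\vartheta/\epsilon^2)$, which proves the first assertion.

If $\vartheta\le c$, take $\epsilon=1/2$. By Cauchy's estimate, both $L_s(\eta)$ and its derivative at $s=0$ equal $1+O(\vartheta)$. The derivative divided by the value is $\mathbb E_\sigma[\tau/m\mid X_\tau=\eta]$. ◇

**Remark.** In the arXiv version of [BG], the error for the conditional mean in Theorem 1.6 has no term of the form $|A|F(\operatorname{Dist}(\sigma,A))$. Such a term is needed. Indeed, let $\mathcal U(A)\le1$ and let $\sigma$ be adjacent to $\eta$, so that $H_A(\sigma,\eta)\ge1/N$. By (2.1), (4.5) and (5.1),
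$$\mathbb E_\sigma[(\tau-T)_+;X_\tau=\eta]\le3\,\mathbb E_\mu[\tau;X_\tau=\eta]\le3\cdot2^{-N}\mathbb E_\eta\tau^2\le Cm/|A| .$$
The conditional mean is thus at most $T+CNm/|A|$. This is $o(m)$ when $|A|/N\to\infty$ and $\kappa\to0$.

## 6. Appendix A1

The error terms of [BG] are built from a function $F_{N,d}$ [BG, Definition 3.3]. Keeping a single term of its definition at a time gives
$$F_{N,d}(n)\ge\frac{n!}{N^n},\qquad F_{N,d}(n)\ge\frac{(n+2)!}{\lceil n/2\rceil!\,N^{\lfloor n/2\rfloor+2}}\ge\Big(\frac n{2N}\Big)^{n/2+2}.$$
We claim that $F(n)+\beta\le CF_{N,d}(n)$ for $1\le n\le N$.

For $n\le N/3$, Lemma 2.1 gives $F(n)+\beta\le C(n/N)^n$. If $n\le3$, use the first lower bound. If $4\le n\le N/3$, the ratio of $(n/N)^n$ to the second lower bound is $16(2n/N)^{n/2-2}\le16$. For $n>N/3$, we have $F(n)+\beta\le C(1.8)^{-N}$, while the second lower bound is at least $e^{-N/e}/36$. This proves the claim.

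Consequently, for every integer $0\le\rho<\operatorname{Dist}(\sigma,A)$, in the notation of [BG],
$$\vartheta(A,\sigma)\le C\max\{\mathcal U_{N,d}(A),\,|A|F_{N,d}(\rho+1)\}.$$

## 7. Appendix A2

**Proof of the claim in Example 2.** Let $\eta,a\in A$ be distinct. Lemma 2.1(i) gives $F(a,\eta)\le P^2F(a,\eta)$. So $F(a,\eta)$ is at most the average of $F(\cdot,\eta)$ over the sphere of radius 2 about $a$. These spheres are disjoint as $a$ ranges over $A$. Hence $p\le\binom N2^{-1}$ and, by (2.4), $U(\eta,A)\le CT/\binom N2$. ◇

**Proof of Corollary 1.8.** Note that $p/\varrho\to1$ in probability.

(i) Let $\zeta=\sup_{x,t}|Z_t(x,A)|$. Fix $x$, and put $q_t=\mathbb P_x(\tau>t)$ and $v_t=1-p\,\mathbb E_x(\tau\wedge t)$. Then $v_{t+1}=v_t-pq_t$, and $|q_t-v_t|\le2\zeta$ by (3.3). By (3.6) and (3.7),
$$\mathbb P_x(\tau>t)=e^{-pt}+O(\zeta+p).$$

To bound $\zeta$, note that $Z_t(x,\mathcal S_N)=0$, so that
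$$Z_t(x,A)=\sum_yZ_t(x,y)\big(\mathbf 1_A(y)-\varrho\big).$$
There is a constant $C_1$ with $|Z_t(x,y)|\le C_1/N$ and $\sum_yZ_t(x,y)^2\le C_1/N$. Indeed, by (2.3), distances at most 2 contribute $O(1/N)$ to the last sum. By (2.3) and (2.4), larger distances contribute $O(TN^{-3})$.

Bennett's inequality [B] implies that a sum of independent centered variables bounded by $b$, with variance at most $v$, exceeds $\epsilon$ in absolute value with probability at most $2\exp\big(-\frac\epsilon b\log\frac{b\epsilon}{ev}\big)$. Take $b=C_1/N$, $v=C_1\varrho/N$ and $\epsilon=2C_1/\log(1/\varrho)$. For small $\varrho$ the bound is at most $2e^{-N}$. A union bound covers all $x$ and all $t\le T$. For $t>T$, (2.1) gives $|Z_t(x,A)-Z_T(x,A)|\le Cp$. Thus $\zeta\le C/\log(1/\varrho)$ with probability tending to one.

(ii) With probability tending to one, $\sigma\notin A$. By Theorem 1.2 it suffices to decide when $\vartheta\to0$ in probability.

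Suppose $\varrho=o(2^{-N/2})$. Then $\kappa\to0$, and $\mathcal U(A)\le\zeta+C\kappa\to0$ by (2.2). Fix $\epsilon>0$ and let $\lambda=\epsilon/(\varrho2^N)$, which eventually exceeds $2^{-N/2}$. By Lemma 2.1, the set $\{y:F(\sigma,y)>\lambda\}$ is a ball of radius $r<N/3$ and has at most $2\binom Nr\le C/\lambda$ points. It meets $A$ with probability at most $C\varrho^22^N/\epsilon\to0$. Hence $\vartheta\to0$ in probability.

Suppose instead that $\varrho2^{N/2}$ is bounded below along a subsequence. Let $r$ be the least integer with $\varrho\binom Nr\ge1$, so that $1\le r<N/3$. With probability at least $1-1/e$, the set $A$ has a point at distance $r$ from $\sigma$. Moreover,
$$F(r)\ge\frac12\binom Nr^{-1}\ge\frac r{2N}\binom N{r-1}^{-1}\ge\frac{r\varrho}{2N}.$$
So with probability bounded below, $\vartheta\ge\varrho^22^Nr/(4N)$. This quantity is bounded below if $r\ge N/10$. If $r<N/10$, then $\varrho\ge\binom Nr^{-1}\ge2^{-0.47N}$, and it tends to infinity. In both cases $\vartheta$ does not tend to zero in probability. ◇
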